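# A short proof that history-deterministic Büchi automata are quadratically succinct

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge 2$ we give a history-deterministic Büchi automaton with $4m$ states, over four letters, such that every equivalent deterministic Büchi automaton has at least $m^2$ states. The case $m=5$ gives a short, computer-free proof of the succinctness theorem of Casares, Prakash and Thejaswini. The general case shows that the quadratic determinisation of Kuperberg and Skrzypczak is optimal up to a constant factor.

## 1. Introduction

An automaton is history-deterministic (HD), or good-for-games [HP06], if its nondeterminism can be resolved using only the input read so far. The following is known about the size of HD Büchi automata.

- They cannot always be determinised by deleting transitions (Boker, Kuperberg, Kupferman and Skrzypczak [BKKS13]).
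- Every HD Büchi automaton with $n$ states has an equivalent deterministic Büchi automaton with at most $n^2$ states (Kuperberg and Skrzypczak [KS15]). Acharya, Jurdziński and Prakash [AJP24] give a polynomial-time construction, stated for transition-based acceptance.
- Some HD Büchi automaton has strictly fewer states than every equivalent deterministic Büchi automaton (Casares, Prakash and Thejaswini [CPT26, Theorem 1]). Their automaton has 65 states and 16 letters, and every deterministic equivalent has at least 66 states.

To our knowledge, [CPT26] contains the only previous proof of a separation. It uses the complementation of HD Büchi automata [AKL24], the structure theory of minimal HD coBüchi automata [AK22], and a SAT solver. Its authors ask for a simpler example, and whether the gap can be quadratic. We answer both questions.

**Theorem.** *For every $m\ge2$ there is a language $L_m$ over a four-letter alphabet such that:*

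**(a)** *$L_m$ is recognised by an HD Büchi automaton with $4m$ states;*

**(b)** *every deterministic Büchi automaton recognising $L_m$ has at least $m^2$ states.*

For $m=5$ this gives 20 states against at least 25, which proves the main theorem of [CPT26]. Our proof works directly from the definitions and uses none of the results above.

Like the examples in [BKKS13, CPT26], our automaton alternates between a guessing part and a checking part. As in [CPT26], its guesses are based on the last block of input. The new ingredients are the language and the lower-bound argument. In our language, evaluating a block requires one of two counters, and only the last letter of the block says which. The HD automaton guesses, and keeps only one counter. A deterministic automaton too small to keep both is fooled by the familiar pigeonhole argument for the indexing problem in one-way communication, applied once per block.

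### Definitions

We use the same model as [CPT26]. A *Büchi automaton* has a finite set of states, one initial state, and transitions labelled by letters. Some transitions are *accepting*. A run on an infinite word starts in the initial state, and is accepting if it takes accepting transitions infinitely often. The automaton *recognises* the set of words that have an accepting run. It is *deterministic* if each state has at most one outgoing transition on each letter.

A *resolver* chooses the next transition as a function of the run so far and the current letter. The automaton is *history-deterministic* if some resolver produces an accepting run on every word of its language.

## 2. The language

Fix $m\ge2$. The alphabet is $\{a_0,a_1,\#_0,\#_1\}$. We call $\#_0$ and $\#_1$ *markers*.

A *block* is a word $u\#_i$ with $u\in\{a_0,a_1\}^*$ and $i\in\{0,1\}$. We attach two bits to it:

- its *type* is $i$;
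- its *value* is $0$ if the number of letters $a_i$ in $u$ is divisible by $m$, and $1$ otherwise.

A word with infinitely many markers splits uniquely into blocks $B_1B_2B_3\cdots$. Write $i_t$ for the type of $B_t$ and $v_t$ for its value, and put $v_0=0$. Call $B_t$ a *mismatch* if $i_t\ne v_{t-1}$. One can picture the blocks as a row of dominoes $[\,i_t\mid v_t\,]$, where a mismatch is a domino that does not fit its predecessor. Define
$$
L_m=\{\,w : w \text{ has infinitely many blocks, and infinitely many of them are mismatches}\,\}.
$$

## 3. The HD automaton: proof of (a)

The states of $\mathcal A_m$ are the $4m$ triples
$$
(\mu,i,c)\in\{\mathsf{check},\mathsf{guess}\}\times\{0,1\}\times\mathbb Z/m\mathbb Z .
$$
We call $\mu$ the *mode*, $i$ the *index* and $c$ the *counter*. The initial state is $(\mathsf{check},0,0)$. The transitions from $(\mu,i,c)$ are as follows.

| Letter | Next state | Accepting? |
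|---|---|---|
| $a_i$ | $(\mu,i,c+1)$ | no |
| $a_{1-i}$ | $(\mu,i,c)$ | no |
| $\#_i$ | $(\mathsf{check},0,0)$ if $c=0$, and $(\mathsf{check},1,0)$ if $c\neq0$ | no |
| $\#_{1-i}$ | a choice of $(\mathsf{guess},0,0)$ or $(\mathsf{guess},1,0)$ | iff $\mu=\mathsf{check}$ |

Every block is started with counter $0$. Until the marker, the mode and the index $i$ stay fixed, and the counter counts the letters $a_i$ modulo $m$. Hence every run has the following property.

> $(*)$ If the run starts $B_t$ with index $i_t$, then it starts $B_{t+1}$ in mode $\mathsf{check}$ with index $v_t$. Otherwise it starts $B_{t+1}$ in mode $\mathsf{guess}$.

**Every accepted word is in $L_m$.** Accepting transitions read markers, so an accepted word has infinitely many blocks. A run that starts $B_t$ in mode $\mathsf{check}$ does so with index $v_{t-1}$. This holds for $t=1$ by the choice of initial state, and for $t>1$ by $(*)$. An accepting transition at the end of $B_t$ therefore reads $\#_{1-v_{t-1}}$, which means that $B_t$ is a mismatch. So an accepted word has infinitely many mismatches.

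**A resolver accepts every word of $L_m$.** Choices occur only on the marker ending a block $B_t$. At that point the resolver has seen all of $B_t$, so it knows $v_t$. Let it choose $(\mathsf{guess},1-v_t,0)$. In other words, it bets that the next block is a mismatch.

By $(*)$, the resulting run behaves as follows on each block $B_t$.

| Mode at start of $B_t$ | Index | Next mode if $i_t=v_{t-1}$ | Next mode if $i_t\ne v_{t-1}$ |
|---|---|---|---|
| $\mathsf{check}$ | $v_{t-1}$ | $\mathsf{check}$ | $\mathsf{guess}$ |
| $\mathsf{guess}$ | $1-v_{t-1}$ | $\mathsf{guess}$ | $\mathsf{check}$ |

Thus the mode changes exactly at the mismatches. On a word of $L_m$, the run passes from $\mathsf{check}$ to $\mathsf{guess}$ infinitely often, and each such transition is accepting.

So $\mathcal A_m$ recognises $L_m$ and is history-deterministic. ∎

## 4. The lower bound: proof of (b)

Suppose that a deterministic Büchi automaton $\mathcal D$ with fewer than $m^2$ states recognises $L_m$. We may assume that all its states are reachable. The one-letter block $\#_1$ has type $1$ and value $0$, so every finite word followed by $\#_1^\omega$ lies in $L_m$. Hence $\mathcal D$ has a transition from every state on every letter.

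Call two finite words *alike from a state $q$* if their paths from $q$ end in the same state, and either both paths contain an accepting transition or neither does.

**Lemma.** *For every state $q$ there are blocks $B^0$ and $B^1$ of the same type, with values $0$ and $1$ respectively, that are alike from $q$.*

*Proof.* Some word $z\in\{a_0,a_1\}^*$ leads from $q$ to a state $p$ from which no marker-free path contains an accepting transition. Otherwise, every marker-free path from $q$ could be extended, without markers, through a further accepting transition. Repeating this forever would make $\mathcal D$ accept a word with finitely many markers.

Consider the $m^2$ words $a_0^{x}a_1^{y}$ with $0\le x,y<m$. Two distinct ones, $u$ and $u'$, lead from $p$ to the same state. For some $i\in\{0,1\}$, the numbers of letters $a_i$ in $zu$ and $zu'$ differ modulo $m$. Choose $k\geq0$ so that the number of letters $a_i$ in $zua_i^k$ is divisible by $m$, and put
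$$
B^0=z\,u\,a_i^k\,\#_i,\qquad B^1=z\,u'\,a_i^k\,\#_i .
$$
Both blocks have type $i$, and their values are $0$ and $1$. Their paths from $q$ coincide on $z$, take no accepting transition on $u$ or $u'$, and coincide again on $a_i^k\#_i$. So they are alike from $q$. ∎

Let $q_1$ be the initial state of $\mathcal D$. For $t=1,2,\dots$, apply the lemma to $q_t$ to get blocks $B_t^0$ and $B_t^1$. Let $i_t$ be their common type, and let $q_{t+1}$ be the state to which both lead from $q_t$.

The whole sequence of types $i_1,i_2,\dots$ is now fixed, but we are still free to choose the value of each block. Put
$$
w=B_1^{\,i_2}\,B_2^{\,i_3}\,B_3^{\,i_4}\cdots,
\qquad
w'=B_1^{\,1-i_2}\,B_2^{\,1-i_3}\,B_3^{\,1-i_4}\cdots .
$$
In $w$ no block after the first is a mismatch, so $w\notin L_m$. In $w'$ every block after the first is a mismatch, so $w'\in L_m$.

On both words, $\mathcal D$ starts the $t$-th block in state $q_t$. Since $B_t^0$ and $B_t^1$ are alike from $q_t$, it takes an accepting transition in the $t$-th block of $w$ if and only if it takes one in the $t$-th block of $w'$. So $\mathcal D$ accepts both words or neither, a contradiction. This completes the proof of the theorem. ∎

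## 5. Consequences

**The cost of determinisation is $\Theta(n^2)$.** Let $f(n)$ be the least number such that every HD Büchi automaton with at most $n$ states has an equivalent deterministic Büchi automaton with at most $f(n)$ states. The theorem and the upper bound of [KS15, AJP24] give
$$
\lfloor n/4\rfloor^2\le f(n)\le n^2\qquad(n\ge8).
$$

**State-based acceptance.** The separation also holds when a run must visit accepting states infinitely often. Add to $\mathcal A_m$ a copy of each of $(\mathsf{guess},0,0)$ and $(\mathsf{guess},1,0)$, with the same successors as the original on each letter. Redirect the accepting transitions to these copies, and make the copies the only accepting states. The same resolver shows that this is a state-based HD automaton for $L_m$, with $4m+2$ states.

The lower bound $m^2$ still applies, because a state-based deterministic automaton becomes a transition-based one by marking the transitions that enter accepting states.
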